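\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Bn}[1]{\|#1\|_{\BMO^{p,q}_{W,U}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Sharp two matrix weighted bounds for commutators]{Sharp bounds for commutators in the two matrix weighted setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a matrix A${}_p$ weight and $W$ a matrix A${}_q$ weight. For all $1<p,q<\infty$ we characterize the matrix symbols whose commutator with a non-degenerate Calder\'on--Zygmund operator maps $L^p(U)$ to $L^q(W)$. The upper bound holds with constant
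$[U]_{A_p}^{1/(p-1)}[W]_{A_q}^{1/q'}([U]_{A_p}+[W]_{A_q}^{1/(q-1)})$.
When $q\le p$ we show that this constant is optimal, whatever the relative size of the two characteristics. We also find the sharp one matrix weighted exponents for commutators of every order with a scalar BMO function. For the first order commutator on $L^2(W)$ the exponent is $5/2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $m_Q$ for the average over a cube $Q\subset\R^d$, and recall that a weight $w$ belongs to A${}_p$ when $(m_Qw)(m_Qw^{1-p'})^{p-1}$ is bounded independently of $Q$. Bloom \cite{B} proved that if $u,w\in\text{A}_p$ and $H$ is the Hilbert transform, then $[H,b]$ maps $L^p(u)$ to $L^p(w)$ exactly when
\[
m_Q|b-m_Qb|\lesssim (m_Qu)^{1/p}(m_Qw)^{-1/p}.
\]
The extension to higher dimensions is in \cite{HLW}. For scalar weights, boundedness from $L^p(u)$ to $L^q(w)$ was characterized in \cite{HOS} for $p<q$ and in \cite{HLS} for $q<p$.

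Now let $U$ be an $n\times n$ matrix weight, that is, a locally integrable and a.e.\ positive definite matrix function. Put $\|\vec f\|_{L^p(U)}=\|U^{1/p}\vec f\|_{L^p}$. We call $U$ a matrix A${}_p$ weight if
\[
[U]_{A_p}=\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\|U^{1/p}(x)U^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx<\infty .
\]
Isralowitz \cite{I} extended Bloom's theorem to two matrix A${}_p$ weights $U,W$ and a matrix symbol $B$. He showed that the commutator of $B$ with a Riesz transform maps $L^p(U)$ to $L^p(W)$ if and only if $B$ lies in a space $\BMO^p_{W,U}$. Sufficiency for all Calder\'on--Zygmund operators (CZOs) is due to Isralowitz, Pott and Treil \cite{IPT}. Necessity for every non-degenerate CZO was proved recently by Li, Liang, Shen and Wick \cite{LLSW}. These results have the same exponent on both sides, and they do not identify the optimal dependence on the weights.

For the operator itself that dependence is now known. Every CZO satisfies
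\begin{equation}\label{CZ}
\|T\|_{L^p(W)\to L^p(W)}\lesssim[W]_{A_p}^{1+\frac1{p(p-1)}}
\end{equation}
by \cite{NPTV,CIM}. The exponent is sharp, by \cite{DPTV} for $p=2$ and by \cite{JQWX,BYY} in general. Our aim is to obtain the corresponding result for the theorem of \cite{I}, and also to remove the restriction to equal exponents.

Let $U$ be a matrix A${}_p$ weight and $W$ a matrix A${}_q$ weight. Choose positive definite reducing operators (see \cite{G}) with
\[
|\cU_Q\vec e|\approx(m_Q|U^{1/p}\vec e|^p)^{1/p},\qquad |\cW_Q\vec e|\approx(m_Q|W^{1/q}\vec e|^q)^{1/q},
\]
where the constants depend only on $n$. For a locally integrable matrix function $B$ set
\[
\beta_Q=\beta_Q(B)=m_Q\|\cW_Q(B-m_QB)\cU_Q^{-1}\|,\qquad M^\sharp B(x)=\sup_{Q\ni x}\beta_Q ,
\]
and
\[
\Bn{B}=\begin{cases}\sup_Q|Q|^{\frac1q-\frac1p}\beta_Q,& p\le q,\\[2pt] \|M^\sharp B\|_{L^r},\quad \frac1r=\frac1q-\frac1p,& q\le p.\end{cases}
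\]
For $p=q$ the two expressions agree, and they define the space $\BMO^p_{W,U}$ of \cite{I,IPT}. If in addition $U=W$ and $B=b$ is scalar, we get the ordinary norm $\|b\|_{\BMO}$.

By a CZO we mean an $L^2$ bounded operator with a scalar standard kernel $K$, acting componentwise. As in \cite{H}, it is non-degenerate if for every $y$ and $\rho>0$ there is an $x$ with $|x-y|\ge\rho$ and $|K(x,y)|\gtrsim\rho^{-d}$. Commutators are initially defined on bounded functions of compact support. The main results of the paper are the following two theorems.

\begin{thm}\label{Main}
Let $1<p,q<\infty$, let $U$ be a matrix A${}_p$ weight, and let $W$ be a matrix A${}_q$ weight. For every CZO $T$ and every locally integrable matrix function $B$,
\begin{equation}\label{MainBound}
\|[T,B]\|_{L^p(U)\to L^q(W)}\le C\,[U]_{A_p}^{\frac1{p-1}}[W]_{A_q}^{\frac1{q'}}\Big([U]_{A_p}+[W]_{A_q}^{\frac1{q-1}}\Big)\Bn{B},
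\end{equation}
where $C=C(d,n,p,q,T)$. If $T$ is non-degenerate, then conversely
\[
\Bn{B}\le C'\|[T,B]\|_{L^p(U)\to L^q(W)},
\]
where $C'$ may also depend on the two characteristics.
\end{thm}

\begin{thm}\label{Sharp}
Let $1<q\le p<\infty$ and $n\ge2$. There is $C=C(n,p,q)$ such that for all $s,t\ge C$ one can find $n\times n$ matrix weights on $\R$ with $[U]_{A_p}\le s$ and $[W]_{A_q}\le t$, and a symbol with $0<\Bn B<\infty$, such that
\[
\|[H,B]\|_{L^p(U)\to L^q(W)}\ge C^{-1}s^{\frac1{p-1}}t^{\frac1{q'}}\big(s+t^{\frac1{q-1}}\big)\Bn{B}.
\]
When $p=q$, the same holds for each Riesz transform on $\R^d$, with $C$ depending also on $d$.
\end{thm}

\noindent No relation between $s$ and $t$ is assumed, so the optimal constant is determined as a function of two independent variables. For $p=q=2$ it is comparable to $s^2t^{1/2}+st^{3/2}$.

In the one weight case the bound is already attained by scalar symbols, and the same example handles iterated commutators. Let $T_b^0=T$ and $T_b^k=[T_b^{k-1},b]$.

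\begin{thm}\label{OneWeight}
Let $1<p<\infty$, $n\ge2$, $k\ge1$, and let $T$ be the Hilbert transform or a Riesz transform. For all large $s$,
\[
\sup\big\{\|T_b^k\|_{L^p(W)\to L^p(W)}:[W]_{A_p}\le s,\ \|b\|_{\BMO}\le1\big\}\approx s^{1+\frac1{p(p-1)}+k\max\{1,\frac1{p-1}\}} .
\]
\end{thm}

\noindent The upper estimate here is known. By \cite[Proposition 1.5]{IPT}, a bound $[W]_{A_p}^a$ for an operator, valid for weights of every size $n$, yields the bound $[W]_{A_p}^{a+\max\{1,1/(p-1)\}}\|b\|_{\BMO}$ for its commutator with $b$. One applies this $k$ times, starting from \eqref{CZ}. Our contribution is the lower estimate.

One case remains incomplete. For $p<q$, Theorem \ref{Main} characterizes boundedness, but the constant in \eqref{MainBound} is not optimal (Remark \ref{pq}), and we do not determine the optimal one.

We close with some comments on the methods. The upper bound starts from the sparse domination in \cite{IPT} and uses a matrix form of the oscillation expansion of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}. The necessity proof follows the scalar arguments of \cite{H,HOS,HLS}. Our examples are built from triangular weights, as in \cite{IPT}. The idea of placing a Cantor function in such a weight, so that $H$ produces a nonnegative kernel, is due to Bu, Yang and Yuan \cite{BYY,BYY2}. We use two such weights with different parameters, linked by a slowly varying symbol. This covers only part of the $(s,t)$ range. For the rest we insert rescaled scalar examples into the gaps of the Cantor set.

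\section{Two weight estimates for Carleson families}

For the rest of the paper we write
\[
s_*=s^{\frac1{p-1}},\qquad t_*=t^{\frac1{q-1}}.
\]
Unless we say otherwise, implied constants do not depend on $s$ and $t$. The letter $c_0$ denotes a small positive constant which may change from line to line.

In this section and the next, $s=[U]_{A_p}$ and $t=[W]_{A_q}$. Let $\cU_Q'$ be a reducing operator with $|\cU'_Q\vec e|\approx(m_Q|U^{-1/p}\vec e|^{p'})^{1/p'}$. We use the following standard facts (see \cite{G,CIM}), and their analogues for $W$:
\begin{itemize}
\item $\sup_Q\|\cU_Q\cU_Q'\|\approx s^{1/p}$;
\item $|U^{1/p}\vec e|^p$ is a scalar A${}_p$ weight with characteristic $\lesssim s$;
\item $|U^{-1/p}\vec e|^{p'}$ is a scalar A${}_{p'}$ weight with characteristic $\lesssim s_*$.
\end{itemize}
Apply the sharp reverse H\"older inequality of \cite{HPR} to the columns of a constant matrix $A$. It shows that each of the pairs
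\[
(w,N)=(\|U^{\frac1p}A\|^p,s),\quad(\|U^{-\frac1p}A\|^{p'},s_*),\quad(\|W^{\frac1q}A\|^q,t),\quad(\|W^{-\frac1q}A\|^{q'},t_*)
\]
satisfies
\begin{equation}\label{RH}
(m_Qw^{1+c_0/N})^{\frac1{1+c_0/N}}\lesssim m_Qw,\qquad \int_Fw\lesssim\Big(\frac{|F|}{|Q|}\Big)^{c_0/N}\int_Qw\quad(F\subset Q).
\end{equation}

Let $\cS$ be a family of dyadic cubes which is Carleson: $\sum_{R\in\cS,R\subset Q}|R|\le\Lambda|Q|$ for all dyadic $Q$. In our applications $\Lambda$ is a dimensional constant. Put $\|x\|_a=(\sum_{R\in\cS}|R||x_R|^a)^{1/a}$. The Carleson embedding theorem states that
\begin{equation}\label{CET}
\|\{m_Rh\}\|_a\lesssim a'\|h\|_{L^a},\qquad 1<a<\infty .
\end{equation}
For $Q\in\cS$, let $\cS^k(Q)$ be the $k$th generation of $\cS$ below $Q$, and let $\Omega_k(Q)$ be its union. The tails $\tau_k=\sum_{j\ge k}|\Omega_j(Q)|$ satisfy $\tau_k\le\Lambda(\tau_k-\tau_{k+1})$. Hence
\begin{equation}\label{decay}
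|\Omega_k(Q)|\lesssim e^{-c_0k}|Q|.
\end{equation}

\begin{proposition}\label{Four}
Let $\|\vec f\|_{L^p(U)}=\|W^{-1/q}\vec g\|_{L^{q'}}=1$. For $R\in\cS$ define
\begin{align*}
F_R&=m_R|\cU_R\vec f|,& F_R^+&=\sum_{Q\in\cS,\,Q\supseteq R}m_Q|\cU_R\vec f|,\\
G_R&=m_R|\cW_R^{-1}\vec g|,& G_R^+&=\sum_{Q\in\cS,\,Q\supseteq R}m_Q|\cW_R^{-1}\vec g|.
\end{align*}
Then
\[
\|F\|_p\lesssim s_*,\qquad\|F^+\|_p\lesssim ss_*,\qquad\|G\|_{q'}\lesssim t^{1/q'},\qquad\|G^+\|_{q'}\lesssim t^{1/q'}t_* .
\]
\end{proposition}

\begin{proof}
Let $x_Q=m_Q|(\cU_Q')^{-1}\vec f|$, and define $a<p$ by $a'=p'(1+c_0/s_*)$. H\"older's inequality and \eqref{RH} give $x_Q\lesssim(m_Q|U^{1/p}\vec f|^a)^{1/a}$. Since $p/a-1\approx1/s_*$, applying \eqref{CET} with exponent $p/a$ gives
\begin{equation}\label{xQ}
\|x\|_p\lesssim s_*^{1/p}.
\end{equation}
The same argument gives $\|G\|_{q'}\lesssim t^{1/q'}$. The bound for $F$ follows from $F_R\lesssim s^{1/p}x_R$ and $s^{1/p}s_*^{1/p}=s_*$.

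Next, $F_R^+\le\sum_{Q\supseteq R}\|\cU_R\cU_Q'\|x_Q$. By \eqref{RH} and \eqref{decay},
\begin{equation}\label{genU}
\sum_{R\in\cS^k(Q)}|R|\,\|\cU_R\cU_Q'\|^p\lesssim\int_{\Omega_k(Q)}\|U^{1/p}\cU_Q'\|^p\lesssim s\,e^{-c_0k/s}|Q|.
\end{equation}
For each $k$, a cube $R$ lies in $\cS^k(Q)$ for at most one $Q$. The triangle inequality in $k$ therefore gives
\[
\|F^+\|_p\lesssim\sum_{k\ge0}s^{1/p}e^{-c_0k/(ps)}\|x\|_p\lesssim ss_*.
\]

For $G^+$ this argument would lose a power of $t$, and we need to treat all generations together. We first claim that
\begin{equation}\label{L1}
|\cW_R^{-1}\vec e|\lesssim m_R|W^{-1/q}\vec e|.
\end{equation}
Indeed, let $\vec h=\cW_R^{-2}\vec e$. Then $|\cW_R^{-1}\vec e|=\ip{\vec e}{\vec h}^{1/2}\le|W^{-1/q}\vec e|^{1/2}|W^{1/q}\vec h|^{1/2}$ a.e. Average over $R$, apply Cauchy--Schwarz, and use $m_R|W^{1/q}\vec h|\lesssim|\cW_R^{-1}\vec e|$.

Put $\mu_k(Q)=\sum_{R\in\cS^k(Q)}|R|\,\|\cW_R^{-1}\cW_Q\|^{q'}$. By \eqref{L1}, \eqref{CET}, \eqref{RH} and \eqref{decay}, there is $\epsilon\approx1/t_*$ such that
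\[
\sum_{k\ge j}\mu_k(Q)\lesssim\int_{\Omega_j(Q)}\|W^{-1/q}\cW_Q\|^{q'}\lesssim t_*e^{-2\epsilon j}|Q|.
\]
Since $e^{\epsilon k}\le1+\epsilon\sum_{j=1}^ke^{\epsilon j}$, it follows that $\sum_ke^{\epsilon k}\mu_k(Q)\lesssim t_*|Q|$. Now $G_R^+\le\sum_{Q\supseteq R}\|\cW_R^{-1}\cW_Q\|G_Q$, so H\"older's inequality in $k$ gives
\[
\|G^+\|_{q'}^{q'}\le\Big(\sum_{k\ge0}e^{-\epsilon k(q-1)}\Big)^{q'-1}\sum_{Q\in\cS}G_Q^{q'}\sum_{k\ge0}e^{\epsilon k}\mu_k(Q)\lesssim t_*^{q'}\|G\|_{q'}^{q'}.\qedhere
\]
\end{proof}

\section{Two weight characterization of commutators}

In this section we prove Theorem \ref{Main}, beginning with sufficiency. We use \cite[Theorem 1.8]{IPT}: if $\vec f$ is bounded with compact support, then there are $3^d$ sparse (hence Carleson) dyadic families $\cS_j$ and scalar functions $|k_Q|\le1$ such that
\begin{equation}\label{sparse}
[T,B]\vec f(x)=C_{d,n,T}\sum_j\sum_{Q\in\cS_j}\frac{1_Q(x)}{|Q|}\int_Qk_Q(x,y)(B(x)-B(y))\vec f(y)\,dy\quad\text{a.e.}
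\end{equation}
The next lemma is modelled on \cite[Lemma 5.1]{LOR}.

\begin{lemma}\label{Osc}
Every finite Carleson family $\cS_0$ is contained in a Carleson family $\cS$, with comparable constant, such that for $Q\in\cS_0$, a.e.\ $x\in Q$ and all vectors $\vec e,\vec h$,
\[
|\ip{(B(x)-m_QB)\vec e}{\vec h}|\le2^{d+1}\sum_{R\in\cS,\,R\subseteq Q}\beta_R\,|\cU_R\vec e|\,|\cW_R^{-1}\vec h|\,1_R(x).
\]
\end{lemma}

\begin{proof}
Define the children of a dyadic cube $R$ to be the maximal dyadic $P\subsetneq R$ such that
\[
P\in\cS_0\qquad\text{or}\qquad m_P\|\cW_R(B-m_RB)\cU_R^{-1}\|>2\beta_R.
\]
Let $\cS$ consist of $\cS_0$ and all its descendants. The children of $R$ that are not in $\cS_0$ have total measure at most $|R|/2$. By maximality, each cube of $\cS$ is reached from the smallest cube of $\cS_0$ containing it by passing only to such children. Hence, for every dyadic $P$,
\[
\sum_{R\in\cS,\,R\subset P}|R|\le2|P|+2\sum_{Q\in\cS_0,\,Q\subset P}|Q|\lesssim|P|.
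\]

Let $\Theta_R=(B-m_RB)1_R-\sum_P(B-m_PB)1_P$, where $P$ runs over the children of $R$. This function equals $m_PB-m_RB$ on $P$ and $B-m_RB$ on the rest of $R$. Maximality and Lebesgue differentiation give $\|\cW_R\Theta_R\cU_R^{-1}\|\le2^{d+1}\beta_R$ a.e. Almost every point lies in finitely many cubes of $\cS$. Thus $(B-m_QB)1_Q$ is the sum of $\Theta_R$ over $Q$ and its descendants, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{MainBound}]
Normalize $\vec f$ and $\vec g$ as in Proposition \ref{Four}. By \eqref{sparse} and monotone convergence, it suffices to bound
\[
\Sigma=\sum_{Q\in\cS_0}\frac1{|Q|}\int_Q\int_Q|\ip{(B(x)-B(y))\vec f(y)}{\vec g(x)}|\,dy\,dx
\]
for finite sparse families $\cS_0$. Write $B(x)-B(y)=(B(x)-m_QB)-(B(y)-m_QB)$ and apply Lemma \ref{Osc} to both terms. This gives
\[
\Sigma\lesssim\sum_{R\in\cS}|R|\,\beta_R\,(F_R^+G_R+F_RG_R^+).
\]
If $p\le q$, use $|R|\beta_R\le\Bn B|R|^{1/p}|R|^{1/q'}$, H\"older's inequality, and $\ell^{q'}\subset\ell^{p'}$. If $q<p$, use H\"older's inequality with $\frac1r+\frac1p+\frac1{q'}=1$. In that case $\|\beta\|_r\lesssim\|M^\sharp B\|_{L^r}$ by \eqref{CET}, because $\beta_R\le m_RM^\sharp B$. In both cases Proposition \ref{Four} yields
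\[
\Sigma\lesssim\Bn B\big(\|F^+\|_p\|G\|_{q'}+\|F\|_p\|G^+\|_{q'}\big)\lesssim s_*t^{1/q'}(s+t_*)\Bn B.\qedhere
\]
\end{proof}

\begin{remark}\label{pq}
If $p<q$, we may instead pair $\ell^q$ with $\ell^{q'}$. H\"older's inequality gives $|Q|^{1/p}x_Q\lesssim1$, so by \eqref{xQ} the $\ell^q$ norm of this sequence is $\lesssim s_*^{1/q}$. Using \eqref{genU} and $\ell^p\subset\ell^q$, we can then replace the factor $s_*=s^{1/p}s_*^{1/p}$ in \eqref{MainBound} by $s^{1/p}s_*^{1/q}$. So Theorem \ref{Sharp} does not extend to $p<q$.
\end{remark}

We turn to necessity. We use the following scalar consequence of Hyt\"onen's approximate weak factorization \cite{H} (see also \cite{HOS}). If $T$ is non-degenerate, there is a constant $A$ such that for every $b\in L^1_{\rm loc}$ and every cube $Q$ there are functions $|h|,|k|\le1_{AQ}$ with
\begin{equation}\label{awf}
\int_Q|b-m_Qb|\lesssim|\ip{[T,b]h}{k}|.
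\end{equation}

\begin{proof}[Proof of the converse in Theorem \ref{Main}]
In this proof constants may depend on $s$ and $t$. Let $\Gamma$ be the norm of the commutator. Apply \eqref{awf} to the entry of $\cW_QB\cU_Q^{-1}$ with the largest mean oscillation on $Q$. We obtain unit vectors $\vec e,\vec e\,'$ and functions
\[
\vec f_Q=h_Q\,\cU_Q^{-1}\vec e,\qquad \vec g_Q=k_Q\cW_Q\vec e\,',\qquad |h_Q|,|k_Q|\le1_{AQ},
\]
such that, after adjusting the phase of $h_Q$,
\[
|Q|\beta_Q\lesssim\ip{[T,B]\vec f_Q}{\vec g_Q}.
\]
Scalar Muckenhoupt weights are doubling. So by \eqref{RH} there is $\epsilon>0$ with
\begin{equation}\label{bump}
m_{AQ}|U^{1/p}\vec f_Q|^{p+\epsilon}+m_{AQ}|W^{-1/q}\vec g_Q|^{q'+\epsilon}\lesssim1 .
\end{equation}
In particular $|Q|\beta_Q\lesssim\Gamma|Q|^{1/p+1/q'}$, which settles the case $p\le q$.

Let $q<p$, and let $\cS$ be a finite Carleson family. Put $a=(p+\epsilon)'<p'$, and let $M$ be the Hardy--Littlewood maximal operator. For scalars $y_Q$ and $h\ge0$, \eqref{bump} and \eqref{CET} give
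\[
\int h\sum_{Q\in\cS}|y_QU^{1/p}\vec f_Q|\lesssim\sum_{Q\in\cS}|Q||y_Q|\inf_Q(Mh^a)^{1/a}\lesssim\|y\|_p\|h\|_{L^{p'}}.
\]
Thus $\|\sum y_Q\vec f_Q\|_{L^p(U)}\lesssim\|y\|_p$. In the same way $\|W^{-1/q}\sum y_Q\vec g_Q\|_{L^{q'}}\lesssim\|y\|_{q'}$. With independent random signs $\varepsilon_Q$,
\[
\|\beta\|_r^r\lesssim\mathbb E\Big\langle[T,B]\sum_Q\varepsilon_Q\beta_Q^{r/p}\vec f_Q,\sum_Q\varepsilon_Q\beta_Q^{r/q'}\vec g_Q\Big\rangle\lesssim\Gamma\|\beta\|_r^{r-1}.
\]
Hence $\|\beta\|_r\lesssim\Gamma$ for every such $\cS$.

Now fix any finite collection of dyadic cubes, and let $O_k$ be the union of those with $\beta_Q>2^k$. Call a maximal such cube good if $|Q\cap O_{k+1}|\le|Q|/2$. The sets $Q\setminus O_{k+1}$ are pairwise disjoint, so the good cubes of all levels form a Carleson family. The other maximal cubes at level $k$ have total measure at most $2|O_{k+1}|$. Therefore
\[
\sum_k2^{kr}|O_k|\le C\Gamma^r+2^{1-r}\sum_k2^{kr}|O_k|.
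\]
The sum is finite and $r>1$, so it is $\lesssim\Gamma^r$. By monotone convergence, the dyadic version of $M^\sharp B$ has $L^r$ norm $\lesssim\Gamma$.

Finally, every cube $Q$ lies in a cube $Q'$ of comparable size from one of $3^d$ dyadic grids, and $\beta_Q\lesssim\beta_{Q'}$ by doubling. This completes the proof.
\end{proof}

\section{Sharpness for scalar symbols}

From now on $d=1$, $n=2$ and $q\le p$, with $r=\infty$ when $q=p$. The parameters $s,t$ exceed a large constant depending on $p,q$. It is enough to construct weights with $[U]_{A_p}\lesssim s$ and $[W]_{A_q}\lesssim t$. All our lower bounds come from the identity
\begin{equation}\label{pairing}
|\ip{[H,B]\vec f}{\vec g}|=\frac1\pi\Big|\iint\frac{\ip{(B(x)-B(y))\vec f(y)}{\vec g(x)}}{x-y}\,dy\,dx\Big|,
\end{equation}
valid for bounded functions with disjoint compact supports.

Let $\frac25\le\alpha\le\frac12$ and $\lambda=2^{-1/\alpha}\le\frac14$. All constants will be uniform in $\alpha$. Let $E\subset[0,1]$ be the symmetric Cantor set of ratio $\lambda$. Its $k$th generation $\cC_k$ consists of $2^k$ intervals of length $\lambda^k$, with union $E_k$. For $J\in\cC_k$, let $G_J$ be the middle gap of $J$. Let $c$ be the Cantor function of $E$, extended by $0$ and $1$. For $x\in\R$, an interval $I$, and $0<\delta\le\frac14$, put
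\[
\Delta(x)=\min\{1,\dist(x,E)\},\qquad L_I=\sup_I\Delta,\qquad\omega_\delta=\delta\Delta^{\alpha-1+\delta}.
\]

\begin{lemma}\label{Cantor}
Let $I$ be a bounded interval.
\begin{itemize}
\item[(a)] $|c(x)-c(y)|\lesssim L_I^\alpha$ for $x,y\in I$.
\item[(b)] $m_I\Delta^\gamma\gtrsim L_I^\gamma$ for $\gamma$ in a bounded range. Also $m_I\log(L_I/\Delta)\lesssim1$, and $m_I\Delta^{\alpha-1+\delta}\lesssim\delta^{-1}L_I^{\alpha-1+\delta}$ for $0<\delta\le1$. In particular $[\omega_\delta]_{A_1}\lesssim1/\delta$.
\item[(c)] For $J\in\cC_k$ we have $\int_{G_J}\omega_\delta\approx\delta\lambda^{k(\alpha+\delta)}$ and $\int_J\omega_\delta\approx\lambda^{k(\alpha+\delta)}$.
\item[(d)] If $\eta\le\delta$, then $m_I\omega_\eta\lesssim L_I^{\eta-\delta}m_I\omega_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Every interval $I$ contains a point at distance $\gtrsim|I|$ from $E$, so $L_I\gtrsim\min\{1,|I|\}$. Since $c$ is bounded and $\alpha$-H\"older, this gives (a).

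Part (b) follows from the estimate
\[
|\{x\in I:\Delta(x)<\theta L_I\}|\lesssim\theta^{1-\alpha}|I|,\qquad0<\theta\le1 .
\]
This is trivial if $|I|\le L_I/2$, since then $\Delta\ge L_I/2$ on $I$. Otherwise choose $j$ with $\lambda^{j+1}<\theta L_I\le\lambda^j$. The set is covered by the triples of those $J\in\cC_j$ that meet $5I$, and there are $O(\theta^{-\alpha})$ of them.

For (c), integrate over each gap and sum the resulting geometric series.

For (d), note that the measure $dc$ gives mass $\approx\rho^\alpha$ to an interval of radius $\rho\le1$ centered on $E$. Since $\alpha-1+\delta\le-\frac14$, it follows that
\[
\omega_\delta(x)\approx\int\delta\min\{1,|x-y|\}^{\delta-1}\,dc(y).
\]
Fix $y\in E$ and let $I'=I\cap(y-1,y+1)$. If $I'$ is nonempty, then $\rho=\sup_{I'}|x-y|\ge L_I$ and
\[
\int_{I'}\eta|x-y|^{\eta-1}dx\le2\rho^{\eta-\delta}\int_{I'}\delta|x-y|^{\delta-1}dx .
\]
For $y\notin I'$ this follows from $1-u^\eta\le1-u^\delta$ on $[0,1]$. For $y\in I'$, the left side is at most $2\rho^\eta$ and the integral on the right is at least $\rho^\delta$. On $I\setminus I'$ we use $\eta\le\delta$ and $L_I\le1$. Integrating in $y$ proves (d).
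\end{proof}

Call a triple $(p,\delta,\delta')$ admissible if $0<\delta,\delta'\le\frac14$ and $\frac\delta p+\frac{\delta'}{p'}=1-2\alpha$. For such a triple put
\[
u_1=\omega_\delta^{1/p},\qquad u_2=\Delta^{(1-\alpha-\delta')/p'}=\Delta^{\alpha+(\alpha-1+\delta)/p},\qquad
\Phi=\begin{pmatrix}u_1&u_1c\\0&u_2\end{pmatrix},
\]
and let $Z=Z_{p,\delta,\delta'}=(\Phi^*\Phi)^{p/2}$. By polar decomposition, $|Z^{1/p}\vec e|=|\Phi\vec e|$ and $|Z^{-1/p}\vec e|=|(\Phi^*)^{-1}\vec e|$. In particular,
\begin{equation}\label{directions}
|Z^{1/p}(-c,1)^{\mathsf T}|=u_2,\qquad|Z^{-1/p}(1,c)^{\mathsf T}|=1/u_1 .
\end{equation}

\begin{lemma}\label{Zlem}
We have $[Z]_{A_p}\lesssim\delta^{-1}+(\delta')^{1-p}$. Moreover, for every interval $I$, every $x\in I$ and every $\vec e=(e_1,e_2)^{\mathsf T}$, the reducing operator of $Z$ satisfies
\begin{equation}\label{reducing}
|\cZ_I\vec e|\approx(m_I\omega_\delta)^{1/p}|e_1+c(x)e_2|+L_I^{\alpha+(\alpha-1+\delta)/p}|e_2| .
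\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Phi(x)\Phi(y)^{-1}$ has the same norm as $Z^{1/p}(x)Z^{-1/p}(y)$. Its nonzero entries are
\[
\frac{u_1(x)}{u_1(y)},\qquad\frac{u_2(x)}{u_2(y)},\qquad\frac{u_1(x)(c(x)-c(y))}{u_2(y)} .
\]
Since $u_2^{-p'}=\omega_{\delta'}/\delta'$, Lemma \ref{Cantor} shows that the first two contribute $O(\delta^{-1})$ and $O((\delta')^{1-p})$ to the characteristic. The third contributes at most a constant times
\[
L_I^{\alpha p}L_I^{\alpha-1+\delta}\big(L_I^{\alpha-1+\delta'}/\delta'\big)^{p-1}=(\delta')^{1-p}.
\]

For \eqref{reducing}, start from
\[
|\cZ_I\vec e|\approx(m_I\omega_\delta|e_1+ce_2|^p)^{1/p}+(m_Iu_2^p)^{1/p}|e_2|.
\]
By Lemma \ref{Cantor}(b), the second term is comparable to the last term of \eqref{reducing}. By (a) and (b), it also controls the error made by replacing $c$ with $c(x)$ in the first term.
\end{proof}

We next construct test functions. Divide each gap $G_J$ into five equal parts, and let $P_J$ and $P_J'$ be the second and fourth. On these intervals $c$ is constant and $|J|/10\le\Delta\le|J|/2$. Put
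\[
X_i=\bigcup_{J\in\cC_i}P_J,\qquad Y_j=\bigcup_{J\in\cC_j}P_J',\qquad S(x,y)=\frac{c(x)-c(y)}{x-y}\ge0 .
\]
Then $|X_i|=|Y_i|\approx\lambda^{i(1-\alpha)}$, and $S$ is comparable to a constant on each rectangle $P_J\times P'_{J'}$.

\begin{lemma}\label{Test}
Let $(p_1,\delta,\delta')$ and $(p_2,\eta,\eta')$ be admissible. Suppose that $\kappa=\frac\delta{p_1}-\frac\eta{p_2}$ satisfies $0\le\kappa\le\max\{\eta,\delta'\}$, and put $N=\lceil1/\min\{\eta,\delta'\}\rceil$. Let $\mathcal I$ and $\mathcal J$ be the sets $\{N,\dots,2N\}$ and $\{3N,\dots,4N\}$, where $\mathcal I$ is the second set if and only if $\eta\le\delta'$. Define
\[
g=\sum_{i\in\mathcal I}\eta^{1/p_2}\lambda^{i\eta/p_2}\frac{1_{X_i}}{|X_i|},\qquad h=\sum_{j\in\mathcal J}\lambda^{j\delta'/p_1'}\frac{1_{Y_j}}{|Y_j|}.
\]
Then
\begin{equation}\label{sizes}
g\,\omega_\eta^{-1/p_2}\approx|X_i|^{-1/p_2'}\text{ on }X_i,\qquad h\,\Delta^{(1-\alpha-\delta')/p_1'}\approx|Y_j|^{-1/p_1}\text{ on }Y_j
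\end{equation}
for $i\in\mathcal I$ and $j\in\mathcal J$, and
\begin{equation}\label{big}
\sum_{i\in\mathcal I,\,j\in\mathcal J}\lambda^{\kappa\min\{i,j\}}\int_{X_i}\int_{Y_j}S(x,y)g(x)h(y)\,dy\,dx\gtrsim\frac{N\eta^{-1/p_2'}}{\delta'} .
\end{equation}
\end{lemma}

\begin{proof}
The relations \eqref{sizes} are immediate from the definitions. To prove \eqref{big}, let $\mu=\min\{i,j\}$, and let $J\in\cC_k$ with $k\le\mu-2$. Denote by $J^-$ and $J^+$ the leftmost and rightmost intervals of $\cC_{k+2}$ inside $J$. The interval $J^-$ contains the fraction $2^{-k-2}$ of $X_i$, and $J^+$ contains the same fraction of $Y_j$. On $J^-\times J^+$ we have $S\ge2^{-k-1}\lambda^{-k}$.

These rectangles are pairwise disjoint as $J$ and $k$ vary, and $S\ge0$. So the average of $S$ over $X_i\times Y_j$ is at least a constant times
\[
\sum_{k=0}^{\mu-2}4^{-k}\lambda^{-k}=\sum_{k=0}^{\mu-2}\lambda^{-k(1-2\alpha)}.
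\]
Since $1-2\alpha=\kappa+\eta/p_2+\delta'/p_1'$, the $(i,j)$ term of \eqref{big} is at least a constant times
\[
\eta^{1/p_2}\sum_{k=0}^{\mu-2}\lambda^{(i-k)\eta/p_2+(j-k)\delta'/p_1'+(\mu-k)\kappa}.
\]
Let $\ell=1/\max\{\eta,\delta'\}$, so that $4\le\ell\le\mu$. By the choice of $\mathcal I$ and $\mathcal J$, the exponent is bounded for $\mu-\ell\le k\le\mu-2$. Each term of \eqref{big} is thus $\gtrsim\eta^{1/p_2}\ell$. There are about $N^2$ terms, and $N\ell\approx1/(\eta\delta')$.
\end{proof}

\begin{proposition}\label{Scalar}
In Lemma \ref{Test} take $p_1=p$ and $p_2=q\le p$. Let $U=Z_{p,\delta,\delta'}$, $W=Z_{q,\eta,\eta'}$, and
\[
b(x)=\int_{\max\{\Delta(x),\lambda^{5N}\}}^1u^{\kappa-1}\,du .
\]
Then
\[
\Bn b\lesssim N^{1/r},\qquad\|[H,b]\|_{L^p(U)\to L^q(W)}\gtrsim N^{1/r}\,\frac{\eta^{-1/q'}}{\delta'}\,\min\{N,1/\kappa\}.
\]
\end{proposition}

\begin{proof}
Note that $\delta=p(\kappa+\eta/q)\ge\eta$. By Lemma \ref{Cantor}(b) and (d),
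\[
(m_I\omega_\eta)^{1/q}(m_I\omega_\delta)^{-1/p}\lesssim L_I^{(\eta-\delta)/p}(m_I\omega_\eta)^{1/r}\lesssim L_I^{(\alpha-1)/r-\kappa}.
\]
The coefficients of $|e_2|$ in \eqref{reducing} for $W$ and $U$ have ratio exactly $L_I^{(\alpha-1)/r-\kappa}$. Hence
\[
\|\cW_I\cU_I^{-1}\|\lesssim L_I^{(\alpha-1)/r-\kappa}.
\]
On $I$ we have $0\le b-\inf_Ib\le L_I^\kappa\log(L_I/\Delta)$. Therefore $\beta_I\lesssim L_I^{(\alpha-1)/r}$, and $\beta_I=0$ when $L_I\le\lambda^{5N}$. It follows that
\[
M^\sharp b\lesssim\max\{\Delta,\lambda^{5N}\}^{(\alpha-1)/r}.
\]
Also $b$ is supported in $[-1,2]$ and $\int b\lesssim1$, so $M^\sharp b(x)\lesssim1/|x|$ outside $[-2,3]$. Since $\int_{-2}^3\max\{\Delta,\lambda^{5N}\}^{\alpha-1}\lesssim N$, the first estimate follows.

For the second, take $\vec f=h\,(-c,1)^{\mathsf T}$ and $\vec g=g\,(1,c)^{\mathsf T}$. By \eqref{directions} and \eqref{sizes},
\[
\|\vec f\|_{L^p(U)}\|W^{-1/q}\vec g\|_{L^{q'}}\approx N^{1/p+1/q'}=N^{1-1/r}.
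\]
The integrand in \eqref{pairing} is $(b(x)-b(y))S(x,y)g(x)h(y)$. For $i\in\mathcal I$ and $j\in\mathcal J$ we have $|i-j|\ge N$, and the sign of $i-j$ is fixed. So $b(x)-b(y)$ has a fixed sign, and on $X_i\times Y_j$, with $\mu=\min\{i,j\}$,
\begin{equation}\label{bdiff}
|b(x)-b(y)|\ge\int_{\lambda^{\mu+N}}^{\lambda^\mu/10}u^{\kappa-1}du\gtrsim\lambda^{\kappa\mu}\min\{N,1/\kappa\}.
\end{equation}
Now apply \eqref{big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OneWeight} for $T=H$ and $n=2$]
In Proposition \ref{Scalar} take $q=p$, $\delta=\eta=1/s$ and $\delta'=\eta'=1/s_*$, and choose $\alpha$ to make these parameters admissible. Then $U=W$, $\kappa=0$ and $N\approx\max\{s,s_*\}$. We have $\|b\|_{\BMO}\lesssim1$, and $[W]_{A_p}\lesssim s$ by Lemma \ref{Zlem}.

Up to a constant, the kernel of $H_b^k$ is $(b(x)-b(y))^k/(x-y)$. With the same test functions, \eqref{bdiff} and \eqref{big} give
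\[
\|H_b^k\|_{L^p(W)\to L^p(W)}\gtrsim N^ks^{1/p'}s_*\approx s^{1+\frac1{p(p-1)}+k\max\{1,\frac1{p-1}\}}.\qedhere
\]
\end{proof}

\section{Completion of the proofs}

Proposition \ref{Scalar} gives Theorem \ref{Sharp} only for certain pairs $(s,t)$. For the others we combine one triangular weight with a scalar example placed inside the gaps of $E$.

Let $I_0=[-2,3]$. A \emph{model} is a triple $(\phi,\psi,b)$ of two scalar weights and a function $b\ge0$ such that:
\begin{itemize}
\item $[\phi]_{A_p}\lesssim s$ and $[\psi]_{A_q}\lesssim t$;
\item outside $[-1,2]$ we have $b=0$ and $\phi\approx\psi\approx1$;
\item the integrals of $\phi$, $\phi^{1-p'}$, $\psi$, $\psi^{1-q'}$ and $b$ over $I_0$ are $\lesssim1$.
\end{itemize}
For a model, put
\[
\beta_I^0=\frac{(m_I\psi)^{1/q}}{(m_I\phi)^{1/p}}\,m_I|b-m_Ib|,\qquad\mathfrak m=\Big\|\sup_{I\subset I_0}\beta_I^0\,1_I\Big\|_{L^r(I_0)}.
\]

\begin{lemma}\label{Models}
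\emph{(a)} If $t\le s$, there is a model with $\mathfrak m\lesssim s^{1/r}$ and $\|b\|_{L^q(\psi)}\gtrsim s^{1/q}t^{1/q'}$.

\emph{(b)} If $s_*\le t_*$, there is a model with $\mathfrak m\lesssim1$ and $\|b\|_{L^{p'}(\phi^{1-p'})}\gtrsim s_*$.
\end{lemma}

\begin{proof}
Any value of $\alpha$ in $[\frac25,\frac12]$ may be used here.

(a) Let $\phi=1+\omega_{1/s}$ and $\psi=1+\omega_{1/t}$. These have the required properties by Lemma \ref{Cantor}(b). Define the Takagi-type sum
\[
b=\sum_{k\ge0}a_k\dist(2^kc,\Z),\qquad a_k=\lambda^{k(\frac1s-\frac1{tq})}.
\]
The $k$th term is supported in $E_k$. Since $s$ and $t$ are large, $\frac34\le a_{k+1}/a_k\le\frac43$. Hence $\int b\le\sum_ka_k(2\lambda)^k\lesssim1$.

We now estimate $\beta^0_I$. It vanishes if $c$ is constant on $I$. Otherwise let $j$ be the least integer such that $I$ contains some $J\in\cC_j$, and put $\tau=\lambda^j/|I|\le1$. If $j\ge1$, then $I$ meets at most two intervals of $\cC_{j-1}$ and contains neither. So $I\setminus E_{j-1}$ is a single interval (possibly empty), and $c$ is constant on it.

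It follows that $|I\cap E_k|\lesssim2^{k-j}\lambda^k$ for $k\ge j$. The terms of $b$ with $k\ge j$ therefore have total integral $\lesssim a_j\lambda^j$ over $I$. The sum of the terms with $k<j$ oscillates on $I$ by at most $C\sum_{k<j}a_k2^{k-j}\lesssim a_j$. It is also constant on $I$ outside a set of measure $\lesssim\lambda^j$. Thus
\[
m_I|b-m_Ib|\lesssim\tau a_j.
\]
By Lemma \ref{Cantor}(b), (c) and $L_I\gtrsim\lambda^j$,
\[
m_I\phi\gtrsim\tau\lambda^{j(\alpha-1+1/s)},\qquad m_I\psi\lesssim\lambda^{j(\alpha-1+1/t)}.
\]
Combining these estimates gives
\[
\beta^0_I\lesssim\tau^{1/p'}\lambda^{j\gamma},\qquad\gamma=\frac{\alpha-1}r+\frac1{sp'}.
\]
If $r=\infty$, this is at most $1$. If $r<\infty$, then $-1/p'<\gamma<0$ for large $s$, because $1/r<1/p'$. So $\beta_I^0\lesssim|I|^\gamma\le\Delta(x)^\gamma$ for $x\in I$, and
\[
\mathfrak m^r\lesssim\int_{I_0}\Delta^{\alpha-1+r/(sp')}\lesssim s.
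\]

For the lower bound, let $s\le i\le2s$. As $J$ runs over $\cC_i$, the value of $c$ on $G_J$ runs over the odd multiples of $2^{-i-1}$ in $(0,1)$. For each $k\le i$, the mean of $\dist(2^kc,\Z)$ over these values is at least $\frac14$. Since $i\ge t$, the mean of the values of $b$ on these gaps is at least
\[
\tfrac14\sum_{i-t\le k\le i}a_k\gtrsim t\lambda^{-i/(tq)}.
\]
Jensen's inequality and Lemma \ref{Cantor}(c) now give $\sum_{J\in\cC_i}\int_{G_J}b^q\psi\gtrsim t^{q-1}$. Summing in $i$ gives $\int b^q\psi\gtrsim st^{q-1}$.

(b) Let $\sigma=1+\omega_{1/s_*}$, and put
\[
\phi=\sigma^{1-p},\qquad\psi=\sigma^{1-q},\qquad b=\log(1/\Delta).
\]
Since $[\sigma]_{A_1}\lesssim s_*$, we have $[\phi]_{A_p}\lesssim s$ and $[\psi]_{A_q}\lesssim s_*^{q-1}\le t$. The other conditions on a model follow from Lemma \ref{Cantor}(b).

On a fixed proportion of any interval $I$ we have $\Delta\gtrsim L_I$, and hence $\sigma\approx\inf_I\sigma$. Also $b\in\BMO$ by Lemma \ref{Cantor}(b). Therefore
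\[
\beta_I^0\lesssim(\inf_I\sigma)^{1/p'-1/q'}=(\inf_I\sigma)^{1/r},
\]
and $\mathfrak m\lesssim1$. Finally, for $k=\lceil s_*\rceil$ we have $b\ge s_*$ on $E_k$, and $\int_{E_k}\sigma\gtrsim1$ by Lemma \ref{Cantor}(c).
\end{proof}

We now describe how a model is transplanted. Let $\mathcal P$ be a finite family of the intervals $P_J$ or $P'_J$. For a function $\theta$ on $I_0$, let $\tilde\theta$ be equal to the affine copy of $\theta$ on each $P\in\mathcal P$. Elsewhere, set $\tilde\theta=1$ if $\theta$ is a power of $\phi$ or $\psi$, and $\tilde\theta=0$ otherwise. Call an interval \emph{small} if it is contained in some $P\in\mathcal P$, and \emph{large} otherwise.

If $I$ is large, then $I\cap P$ is empty or reaches an endpoint of $P$. So either it misses the copy of $[-1,2]$, or it contains at least a fifth of $P$. Hence
\begin{equation}\label{large}
\int_{I\cap P}\tilde\theta\approx|I\cap P|\quad\text{for }\theta=\phi,\ \phi^{1-p'},\ \psi,\ \psi^{1-q'},\qquad\int_{I\cap P}\tilde b\lesssim|I\cap P| .
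\end{equation}

Let $x_P$ be the center of $P$. For a triangular weight $Z$ as in Section 4, we have $\|\Phi(x)\Phi(y)^{-1}\|\lesssim1$ whenever $x,y\in P$. Suppose that $Z$ has exponent $p$. On large intervals, \eqref{large} shows that both reducing operators of $\tilde\phi Z$ define norms comparable to those of $Z$. On small intervals, $Z$ may be replaced by the constant $Z(x_P)$. Consequently
\begin{equation}\label{transAp}
[\tilde\phi Z]_{A_p}\lesssim[Z]_{A_p}+s .
\end{equation}
Likewise $[\tilde\psi Z]_{A_q}\lesssim[Z]_{A_q}+t$ when $Z$ has exponent $q$. Both statements also hold with the identity matrix $\mathrm{Id}$ in place of $Z$.

\begin{proposition}\label{Transplant}
There are $U,W,B$ with $[U]_{A_p}\lesssim s$, $[W]_{A_q}\lesssim t$ and $0<\Bn B<\infty$ such that
\[
\frac{\|[H,B]\|_{L^p(U)\to L^q(W)}}{\Bn B}\gtrsim
\begin{cases}s\,s_*t^{1/q'}&\text{in case (a): }t\le s,\\ t_*s_*t^{1/q'}&\text{in case (b): }s_*\le t_*.\end{cases}
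\]
\end{proposition}

\begin{proof}
(a) Choose $\alpha$ so that $(p,1/s,1/s_*)$ is admissible, and let $Z$ be the corresponding weight. Apply Lemma \ref{Test} with both triples equal to this one. Then $\kappa=0$ and
\[
\iint S(x,y)g(x)h(y)\,dy\,dx\gtrsim Ns^{1/p'}s_*.
\]
Let $\mathcal P$ consist of the components of the sets $X_i$, $i\in\mathcal I$. Put $\chi=\sum_{i\in\mathcal I}|X_i|^{-1/r}1_{X_i}$, so that $\|\chi\|_{L^r}\approx N^{1/r}$. Using the model of Lemma \ref{Models}(a), define
\[
U=\tilde\phi Z,\qquad W=\tilde\psi\,\mathrm{Id},\qquad B=\chi\,\tilde b\sum_{P\in\mathcal P}1_P\begin{pmatrix}1&0\\0&0\end{pmatrix}\Phi(x_P).
\]
The characteristics are as required, by Lemma \ref{Zlem} and \eqref{transAp}.

If $I\subset P$ is small, then $\beta_I(B)\lesssim\chi(x_P)\beta^0_{I'}$, where $I'\subset I_0$ corresponds to $I$. So the small intervals contribute at most $C\mathfrak m\|\chi\|_{L^r}$ to $\|M^\sharp B\|_{L^r}$. If $I$ is large, then \eqref{large} and H\"older's inequality give
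\[
\beta_I(B)\lesssim m_I\big(\chi\,\|\Phi\cZ_I^{-1}\|\big)\lesssim(m_I\chi^{p'})^{1/p'} .
\]
Since $p'<r$, the maximal theorem bounds the contribution of the large intervals by $C\|\chi\|_{L^r}$. Hence $\Bn B\lesssim(Ns)^{1/r}$.

By duality, choose a bounded $\theta\ge0$ on $I_0$ with $\|\psi^{-1/q}\theta\|_{L^{q'}}\le1$ and $\int b\theta\gtrsim s^{1/q}t^{1/q'}$. Let
\[
\vec f=h\,(-c,1)^{\mathsf T},\qquad\vec g=\sum_{P\in\mathcal P}1_P\frac{g\,\tilde\theta}{\chi\,u_1(x_P)}\,(1,0)^{\mathsf T}.
\]
On the support of $\vec f$ we have $U=Z$ and $B=0$, so $\|\vec f\|_{L^p(U)}\approx N^{1/p}$. By \eqref{sizes}, $g/(\chi u_1)\approx|X_i|^{-1/q'}$ on $X_i$, so $\|W^{-1/q}\vec g\|_{L^{q'}}\lesssim N^{1/q'}$.

The integrand in \eqref{pairing} is $S(x,y)(\tilde b\tilde\theta g)(x)h(y)$. Since $S$ is comparable to a constant on each $P_J\times P'_{J'}$,
\[
|\ip{[H,B]\vec f}{\vec g}|\gtrsim s^{1/q}t^{1/q'}\cdot Ns^{1/p'}s_* .
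\]
Dividing by $N^{1/p+1/q'}(Ns)^{1/r}=Ns^{1/r}$ gives $ss_*t^{1/q'}$.

(b) Now choose $\alpha$ so that $(q,1/t,1/t_*)$ is admissible, and let $Z$ be the corresponding weight. Apply Lemma \ref{Test} with both triples equal to this one, so that
\[
\iint S(x,y)g(x)h(y)\,dy\,dx\gtrsim Nt^{1/q'}t_*.
\]
Let $\mathcal P$ consist of the components of the sets $Y_j$, $j\in\mathcal J$, and put $\chi=\sum_{j\in\mathcal J}|Y_j|^{-1/r}1_{Y_j}$. Using the model of Lemma \ref{Models}(b), define
\[
U=\tilde\phi\,\mathrm{Id},\qquad W=\tilde\psi Z,\qquad B=\chi\,\tilde b\sum_{P\in\mathcal P}1_P\,\Phi(x_P)^{-1}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The characteristics and the small intervals are handled as in (a).

For the large intervals, note that $\Phi^{-1}(0,1)^{\mathsf T}=u_2^{-1}(-c,1)^{\mathsf T}$. By \eqref{reducing},
\[
|\cZ_I\Phi(x)^{-1}(0,1)^{\mathsf T}|\lesssim(L_I/\Delta(x))^{(1-\alpha)/q'},\qquad x\in I.
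\]
Fix $\nu$ with $q<\nu<r$. Since $\nu'<q'$, \eqref{large}, H\"older's inequality and Lemma \ref{Cantor}(b) give
\[
\beta_I(B)\lesssim m_I\big(\chi\,(L_I/\Delta)^{(1-\alpha)/q'}\big)\lesssim(m_I\chi^\nu)^{1/\nu}.
\]
Hence $\Bn B\lesssim N^{1/r}$.

Choose a bounded $\theta\ge0$ on $I_0$ with $\|\theta\|_{L^p(\phi)}\le1$ and $\int b\theta\gtrsim s_*$. Let
\[
\vec f=\sum_{P\in\mathcal P}1_P\frac{h\,u_2(x_P)\,\tilde\theta}{\chi}\,(0,1)^{\mathsf T},\qquad\vec g=g\,(1,c)^{\mathsf T}.
\]
By \eqref{sizes}, $hu_2/\chi\approx|Y_j|^{-1/p}$ on $Y_j$, so $\|\vec f\|_{L^p(U)}\lesssim N^{1/p}$. On the support of $\vec g$ we have $W=Z$ and $B=0$, so $\|W^{-1/q}\vec g\|_{L^{q'}}\approx N^{1/q'}$.

The integrand in \eqref{pairing} is $-S(x,y)g(x)(\tilde b\tilde\theta h)(y)$. As before,
\[
|\ip{[H,B]\vec f}{\vec g}|\gtrsim s_*\cdot Nt^{1/q'}t_*.
\]
Dividing by $N^{1/p+1/q'+1/r}=N$ completes the proof.
\end{proof}

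\begin{proof}[Proof of Theorem \ref{Sharp} for $H$ and $n=2$]
We need the ratio in Proposition \ref{Transplant} to be $\gtrsim s_*t^{1/q'}\max\{s,t_*\}$. Part (a) of that proposition gives this when $t_*\le s$ and $t\le s$. Part (b) gives it when $s\le t_*$ and $s_*\le t_*$. Two cases remain:
\[
\text{(i)}\ \ t_*\le s<t,\qquad\qquad\text{(ii)}\ \ s<t_*<s_* .
\]
Since $q\le p$, we have $s_*\le t_*$ in case (i) and $t<s$ in case (ii). In both cases put
\[
\kappa=\frac1{\max\{s,t_*\}},\quad\eta=\frac1t,\quad\delta'=\frac1{s_*},\quad\delta=p\Big(\kappa+\frac\eta q\Big),\quad\eta'=q'\Big(\kappa+\frac{\delta'}{p'}\Big),
\]
and define $\alpha$ by $1-2\alpha=\kappa+\eta/q+\delta'/p'$. For large $s$ and $t$, the triples $(p,\delta,\delta')$ and $(q,\eta,\eta')$ are admissible. Moreover $\delta\ge\max\{\kappa,\eta\}$ and $\eta'\ge\max\{\kappa,\delta'\}$.

In case (i), $\kappa=1/s\le\delta'$. Also $\delta\ge1/s$, $\eta'\ge\delta'\ge1/t_*$, and $N\ge t\ge1/\kappa$.

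In case (ii), $\kappa=1/t_*\le\eta$. Also $\delta\ge\eta\ge1/s$, $\eta'\ge1/t_*$, and $N\ge s_*\ge1/\kappa$.

In either case, Lemma \ref{Zlem} gives $[Z_{p,\delta,\delta'}]_{A_p}\lesssim s$ and $[Z_{q,\eta,\eta'}]_{A_q}\lesssim t$. Proposition \ref{Scalar} then gives a ratio $\gtrsim t^{1/q'}s_*/\kappa$, as required.
\end{proof}

It remains to pass to larger $n$ and $d$ in Theorems \ref{Sharp} and \ref{OneWeight}. For $n>2$, take the direct sum of each weight with the identity. In Theorem \ref{Sharp}, extend $B$ by zero.

For the Riesz transform $R_j$ and $p=q$, regard the weights and the symbol as functions of $x_j$ alone. This changes neither the characteristics nor the BMO norm. Multiply both test functions by the indicator of $[0,\rho]^{d-1}$ in the remaining variables. The product of their norms is then multiplied by $\rho^{d-1}$. Their supports are separated, and the integral of $z_j|z|^{-d-1}$ over the remaining variables is a positive constant times $1/z_j$. By dominated convergence, $\rho^{1-d}$ times the new pairing tends to a fixed positive multiple of the one-dimensional pairing as $\rho\to\infty$. This completes the proofs of Theorems \ref{Sharp} and \ref{OneWeight}. \hfill$\square$

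\end{document}
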